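# Positivity bounds for nucleon-to-meson transition distribution amplitudes in impact parameter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The impact parameter picture of nucleon-to-meson transition distribution amplitudes (TDAs) has so far been formulated for TDAs integrated over one momentum fraction, and it has placed no constraint on their size. We extend it to all eight unintegrated leading-twist $\pi N$ TDAs. In light-front Fock space they form the off-diagonal block of a positive matrix whose diagonal blocks are parton densities of the nucleon and the pion. This gives bounds at each impact parameter in every partonic region, a probabilistic interpretation in the ERBL-like region, and constraints that involve only ordinary parton distributions. In contrast to the case of generalized parton distributions, leading-order evolution does not preserve the form of these bounds. We give a counterexample and derive bounds that do hold at all higher scales.

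## 1. Introduction

Nucleon-to-meson TDAs [1] are the matrix elements of a three-quark light-cone operator between a nucleon and a meson. They describe the soft part of hard exclusive reactions with baryon number exchange, such as the backward meson electroproduction measured at JLab [2]. A review is given in Ref. [3].

Pire, Semenov-Tian-Shansky and Szymanowski [4] integrated the $\pi N$ TDAs over the relative momentum fraction of two quarks. They then applied the impact parameter representation developed for generalized parton distributions (GPDs) by Burkardt [5] and Diehl [6]. This gives a quark-diquark picture in terms of probability amplitudes (see also Sec. 4.9 of Ref. [3]). It was worked out for one spin projection, and the connection with helicity amplitudes was left open.

For GPDs the same representation has quantitative consequences. The Cauchy–Schwarz inequality bounds GPDs by parton densities [6,7,8], and Pobylitsa showed that leading-order (LO) evolution preserves these bounds [8]. Related inequalities exist for transition matrix elements of two-quark operators [9] and for double parton distributions (DPDs) [10]. For three-quark TDAs, helicity amplitudes and wave function overlaps have been used in models [11,12], and the evolution has recently been implemented numerically [13]. To our knowledge no positivity bounds have been derived for them.

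In this paper we carry the Hilbert space method of Refs. [6,8] over to the three-quark operator. The main results are the representation (3.6), the matrix inequality (4.1), the bounds (4.7)–(4.9) by ordinary parton distributions, and the inequalities (5.3) and (5.4) valid at all higher scales.

## 2. Unintegrated $\pi N$ TDAs and helicity amplitudes

We treat the $uud$ TDAs of the transition $p\to\pi^0$. Other channels differ only in their flavor and spin labels. As usual $P=(p_N+p_\pi)/2$ and $\Delta=p_\pi-p_N$. We write $a^+=a\cdot n=a^0+a^3$, work in the gauge $A^+=0$ and set $P^+=1$. Then $p_N^+=1+\xi$ and $p_\pi^+=1-\xi$, with $0\le\xi<1$. The transverse momentum transfer is described by

$$
\mathbf D=\frac{\mathbf p_\pi}{1-\xi}-\frac{\mathbf p_N}{1+\xi},\qquad \kappa=(1-\xi^2)(D^1+iD^2).
$$

The TDAs are defined by Eq. (10) of Ref. [14]:

$$
4\int\prod_{j=1}^3\frac{d\lambda_j}{2\pi}\,e^{i\sum_j x_j\lambda_j}\,
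\langle\pi^0|\varepsilon_{c_1c_2c_3}u^{c_1}_\rho(\lambda_1n)\,u^{c_2}_\tau(\lambda_2n)\,d^{c_3}_\chi(\lambda_3n)|p,\Lambda\rangle
=\delta\Big(\sum_jx_j-2\xi\Big)\,\mathcal M^\Lambda_{\rho\tau\chi},
\tag{2.1}
$$

$$
\mathcal M_{\rho\tau\chi}=(\hat PC)_{\rho\tau}W^V_\chi+(\hat P\gamma_5C)_{\rho\tau}(\gamma_5W^A)_\chi
+(\sigma_{P\mu}C)_{\rho\tau}(\gamma^\mu W^T)_\chi+\frac{(\sigma_{P\Delta}C)_{\rho\tau}}{M_N}\,W^{T'}_\chi .
$$

Here $W^H=(H_1\hat P+H_2\hat\Delta)\,U(p_N,\Lambda)$, $(T'_1,T'_2)=(T_3,T_4)$ and $\sigma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$. The factor $if_N/(f_\pi M_N)$ is absorbed into the TDAs, as in Ref. [4]. The support is $-1+\xi\le x_j\le1+\xi$ [3].

Helicity amplitudes are obtained by applying $\frac14\gamma^0\hat n(1\pm\gamma_5)$ to each quark field. They are known in a pure twist-three basis [11,13], and we need them in the basis (2.1). We use the chiral representation with $\gamma_5=\mathrm{diag}(-1,-1,1,1)$ and $C=i\gamma^2\gamma^0$. The two projectors then select the third ($\uparrow$) and the second ($\downarrow$) Dirac component.

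These components of $\mathcal M$ are invariant under transverse boosts. They therefore depend on transverse momenta only through $\mathbf D$, and we may set $\mathbf P=0$. The non-vanishing building blocks are

$$
\begin{gathered}
(\hat PC)_{\uparrow\downarrow}=(\hat PC)_{\downarrow\uparrow}=(\hat P\gamma_5C)_{\downarrow\uparrow}=-(\hat P\gamma_5C)_{\uparrow\downarrow}=1,\\
(\sigma_{P\Delta}C)_{\downarrow\downarrow}=\kappa,\qquad(\sigma_{P\Delta}C)_{\uparrow\uparrow}=-\kappa^*,\\
(\sigma_{P\mu}C)_{\uparrow\uparrow}(\gamma^\mu W)_\downarrow=-2W_\uparrow,\qquad
(\sigma_{P\mu}C)_{\downarrow\downarrow}(\gamma^\mu W)_\uparrow=-2W_\downarrow .
\end{gathered}
$$

The light-front spinor $U(p,\uparrow)=(M_N,\,0,\,p^+,\,p^1+ip^2)^T/\sqrt{p^+}$ gives

$$
W^H_\uparrow=\frac{M_NH_\parallel}{\sqrt{1+\xi}},\qquad W^H_\downarrow=-\frac{\kappa H_\perp}{\sqrt{1+\xi}},\qquad
H_\parallel\equiv H_1-2\xi H_2,\quad H_\perp\equiv\tfrac12H_1+H_2 .
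$$

Collecting terms, we obtain the following amplitudes, where $L=\Lambda-h_1-h_2-h_3$.

| $h_1h_2h_3$ | $\sqrt{1+\xi}\;\mathcal M^\uparrow_{h_1h_2h_3}$ | $L$ |
|---|---|---|
| $\uparrow\downarrow\uparrow$ | $M_N(V_\parallel-A_\parallel)$ | $0$ |
| $\downarrow\uparrow\uparrow$ | $M_N(V_\parallel+A_\parallel)$ | $0$ |
| $\uparrow\uparrow\downarrow$ | $-2M_NT_\parallel+\kappa\kappa^*\,T'_\perp/M_N$ | $0$ |
| $\uparrow\downarrow\downarrow$ | $-\kappa\,(V_\perp+A_\perp)$ | $1$ |
| $\downarrow\uparrow\downarrow$ | $-\kappa\,(V_\perp-A_\perp)$ | $1$ |
| $\downarrow\downarrow\uparrow$ | $\kappa\,(2T_\perp+T'_\parallel)$ | $1$ |
| $\uparrow\uparrow\uparrow$ | $-\kappa^*\,T'_\parallel$ | $-1$ |
| $\downarrow\downarrow\downarrow$ | $-\kappa^2\,T'_\perp/M_N$ | $2$ |

Reversing all four helicities amounts to $\kappa\to-\kappa^*$. For $\mathbf D\ne0$ the table determines all eight TDAs.

The functions $A_{1,2}$ are odd under $x_1\leftrightarrow x_2$, so they drop out of the integral over $v_3=(x_1-x_2)/2$. The six remaining amplitudes describe a $uu$ diquark of helicity $0,\pm1$ and a quark of helicity $\pm\frac12$. They are the diquark-quark helicity amplitudes asked for in Ref. [4].

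We now introduce the mode operators

$$
q_h(x,\mathbf z)=\frac1{\sqrt\pi}\int d\lambda\,e^{ix\lambda}\,q_h(\lambda n+\mathbf z),\qquad
\{q_h(x,\mathbf z),q^\dagger_{h'}(x',\mathbf z')\}=\delta_{hh'}\,\delta(x-x')\,\delta^{(2)}(\mathbf z-\mathbf z').
$$

For $x>0$ the operator $q_h$ annihilates a quark of helicity $h$. For $x<0$ it creates an antiquark of helicity $-h$. With $\mathcal O=\varepsilon_{c_1c_2c_3}u^{c_1}_{h_1}(x_1,\mathbf 0)\,u^{c_2}_{h_2}(x_2,\mathbf 0)\,d^{c_3}_{h_3}(x_3,\mathbf 0)$, Eq. (2.1) becomes

$$
\langle\pi^0|\mathcal O|p,\Lambda\rangle=2\pi^{3/2}\,\delta\Big(\sum_jx_j-2\xi\Big)\,\mathcal M^\Lambda_{h_1h_2h_3}(x,\xi,\mathbf D).
\tag{2.2}
$$

## 3. Unintegrated $\pi N$ TDAs in impact parameter space

We adopt the framework that underlies the overlap representation of GPDs [15]. Hadrons are normalizable vectors in the light-front Fock space, and partons with zero plus-momentum are neglected.

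As in Ref. [16], the ultraviolet region is removed by a cutoff. The wave functions vanish unless every parton has transverse momentum $|\mathbf k_j|\le\mu_0$ relative to its parent hadron. To leading logarithmic accuracy $\mu_0$ is the factorization scale. The cutoff respects the kinematical light-front symmetries, and hence the helicity structure of Sec. 2. All statements below hold almost everywhere in the interior of the support.

Starting from the normalization $\langle p'|p\rangle=16\pi^3p^+\delta(p'^+-p^+)\delta^{(2)}(\mathbf p'-\mathbf p)$, we define the states

$$
|p^+,\mathbf R\rangle=\frac1{\sqrt{16\pi^3p^+}}\int\frac{d^2\mathbf p}{2\pi}\,e^{-i\mathbf p\cdot\mathbf R}\,|p^+,\mathbf p\rangle ,
\tag{3.1}
$$

which are normalized to $\delta(p'^+-p^+)\delta^{(2)}(\mathbf R'-\mathbf R)$. We insert them into (2.2) and substitute $\mathbf p_N=(1+\xi)\mathbf v$ and $\mathbf p_\pi=(1-\xi)(\mathbf v+\mathbf D)$. The Jacobian is $(1-\xi^2)^2$, and the integral over $\mathbf v$ gives a delta function:

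$$
\langle p_\pi^+,\mathbf R_\pi|\mathcal O|p_N^+,\mathbf R_N\rangle
=\frac{\sqrt\pi}2(1-\xi^2)^{3/2}\,\delta\Big(\sum_jx_j-2\xi\Big)\,\delta^{(2)}(p_\pi^+\mathbf R_\pi-p_N^+\mathbf R_N)\,\widetilde{\mathcal M}(x,\xi,\mathbf b).
\tag{3.2}
$$

Here $\mathbf b=-p_N^+\mathbf R_N$. Writing $\mathcal M=e^{iL\varphi_D}m(|\mathbf D|)$, we have

$$
\widetilde{\mathcal M}(\mathbf b)\equiv\int\frac{d^2\mathbf D}{(2\pi)^2}\,e^{-i\mathbf D\cdot\mathbf b}\mathcal M(\mathbf D)
=(-i)^{|L|}e^{iL\varphi_b}\int_0^\infty\frac{D\,dD}{2\pi}\,J_{|L|}(Db)\,m(D).
\tag{3.3}
$$

Integration of (3.2) over $v_3$ recovers the picture of Ref. [4], now for each helicity amplitude.

Next we evaluate the left-hand side of (3.2) in Fock space. Any state orthogonal to the vacuum can be expanded in states $|p^+,\mathbf R;\phi\rangle$. Here $\mathbf R=\sum_jk_j^+\mathbf z_j/p^+$ is the center of momentum, and $\phi$ is a vector in the Hilbert space of relative variables and discrete quantum numbers.

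Let $\mathcal A$ annihilate $\ell$ partons with plus-momenta $k_j^+$ at the transverse origin. It lowers $p^+$ to $s=p^+-\sum_jk_j^+$ and leaves $p^+\mathbf R$ unchanged. We can therefore define a *spectator vector* $\Phi$ by

$$
\mathcal A\,|p^+,\mathbf R\rangle=\frac{(p^+)^{1-\ell/2}}{s}\,\Big|s,\frac{p^+\mathbf R}{s};\Phi(X,\mathbf r)\Big\rangle,
\qquad X_j=\frac{k_j^+}{p^+},\quad\mathbf r=-\mathbf R .
\tag{3.4}
$$

By longitudinal boost invariance, $\Phi$ depends on the plus-momenta only through the $X_j$. The prefactor is chosen so that

$$
\langle p'^+,\mathbf R'|\mathcal A^\dagger\mathcal A|p^+,\mathbf R\rangle
=\delta(p'^+-p^+)\,\delta^{(2)}(\mathbf R'-\mathbf R)\,(p^+)^{-\ell}\,\|\Phi\|^2 .
\tag{3.5}
$$

Thus $\|\Phi\|^2$ is the number density of $\ell$ partons with fractions $X_j$, all located at the distance $\mathbf r$ from the center of the hadron. For $\ell=1$ it is the impact parameter dependent parton density of Ref. [5]. For $\ell=0$ the vector $\Phi$ is the normalized internal state of the hadron.

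Suppose now that $\ell$ of the $x_j$ are positive and $\ell'=3-\ell$ are negative. The three fields in $\mathcal O$ anticommute, so

$$
\mathcal O=\pm\sqrt{g_\ell}\;\mathcal A_\pi^\dagger\mathcal A_N,\qquad g_1=g_2=2,\quad g_3=6 .
$$

The operator $\mathcal A_N$ annihilates $\ell$ quarks with fractions $X_j=x_j/(1+\xi)$. The operator $\mathcal A_\pi$ annihilates $\ell'$ antiquarks with fractions $Y_j=-x_j/(1-\xi)$. The colors of a pair are contracted with $\varepsilon_{cc_1c_2}/\sqrt2$, and those of three quarks with $\varepsilon_{c_1c_2c_3}/\sqrt6$. For $\ell=1,2$ the remaining index $c$ is counted among the components of $\Phi$.

Let $\eta$ collect $\Lambda$ and the $h_j$ with $x_j>0$, and let $\zeta$ collect the other $h_j$. We apply (3.4) to both hadrons. The scalar product of the two spectator states contains $s^2\,\delta(\sum_jx_j-2\xi)\,\delta^{(2)}(p^+_\pi\mathbf R_\pi-p_N^+\mathbf R_N)$, and the factor $s^2$ cancels against the prefactors. Comparison with (3.2) gives

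$$
\boxed{\;\widetilde{\mathcal M}_{\zeta\eta}(x,\xi,\mathbf b)=\pm\sqrt{K_\ell}\;
\Big\langle\Phi^\pi_\zeta\Big(Y,\frac{\mathbf b}{1-\xi}\Big)\Big|\Phi^N_\eta\Big(X,\frac{\mathbf b}{1+\xi}\Big)\Big\rangle,
\quad K_\ell=\frac{4g_\ell}{\pi(1+\xi)^{1+\ell}(1-\xi)^{1+\ell'}}\;}
\tag{3.6}
$$

The sign depends only on which of the $x_j$ are negative. All Fock components are included. The three types of region are interpreted as follows.

- For $\ell=1$ (DGLAP-like), the TDA compares the nucleon without one quark to the pion without a point-like antiquark pair.
- For $\ell=2$ (DGLAP-like), it compares the nucleon without a point-like quark pair to the pion without one antiquark.
- For $\ell=3$ (ERBL-like), it projects the nucleon without a point-like three-quark cluster onto the pion.

At fixed $x_3<0$ the integral over $v_3$ passes through regions with both $\ell=2$ and $\ell=1$. A $v_3$-integrated TDA therefore mixes two mechanisms, which (3.6) separates.

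## 4. Positivity bounds for $\pi N$ TDAs

We introduce the spin density matrices $\rho^N_{\eta'\eta}=\langle\Phi^N_{\eta'}|\Phi^N_\eta\rangle$ and $\rho^\pi_{\zeta'\zeta}=\langle\Phi^\pi_{\zeta'}|\Phi^\pi_\zeta\rangle$. They are forward quantities of a single hadron. For a one-parton cluster they are the transverse spin densities given by GPDs at zero skewness [17].

The Gram matrix of the vectors $\Phi^N_\eta$ and $\pm\Phi^\pi_\zeta$ is positive semidefinite. By (3.6), this means that

$$
\boxed{\;
\begin{pmatrix}
\rho^N\big(X,\frac{\mathbf b}{1+\xi}\big)&\widetilde{\mathcal M}^\dagger(x,\xi,\mathbf b)/\sqrt{K_\ell}\\[4pt]
\widetilde{\mathcal M}(x,\xi,\mathbf b)/\sqrt{K_\ell}&\rho^\pi\big(Y,\frac{\mathbf b}{1-\xi}\big)
\end{pmatrix}\ge0\;}
\tag{4.1}
$$

at every impact parameter and in every region. In particular,

$$
|\widetilde{\mathcal M}_{\zeta\eta}|\le\mathcal B_{\zeta\eta}\equiv\big(K_\ell\,\rho^N_{\eta\eta}\,\rho^\pi_{\zeta\zeta}\big)^{1/2},
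\qquad
\|\widetilde{\mathcal M}\|^2\le K_\ell\,\bar\rho^N\bar\rho^\pi .
\tag{4.2}
$$

Here $\|\mathcal M\|^2=\frac12\sum_{\Lambda,h}|\mathcal M^\Lambda_h|^2$, while $\bar\rho^N=\frac12\mathrm{tr}\,\rho^N$ and $\bar\rho^\pi=\mathrm{tr}\,\rho^\pi$ are the unpolarized densities. The $v_3$-integrated amplitudes are bounded by $\int dv_3\,\mathcal B_{\zeta\eta}$.

**Saturation.** If $\rho^\pi$ is invertible, (4.1) is equivalent to

$$
\widetilde{\mathcal M}^\dagger(\rho^\pi)^{-1}\widetilde{\mathcal M}\le K_\ell\,\rho^N .
\tag{4.3}
$$

The left-hand side equals $K_\ell\langle\Phi^N_{\eta'}|\Pi|\Phi^N_\eta\rangle$, where $\Pi$ is the orthogonal projector on the span of the $\Phi^\pi_\zeta$.

Take $\ell=2$, a three-quark nucleon and a quark-antiquark pion. The spectator is then a single quark whose color is tied to the index $c$, so all spectator vectors lie in one two-dimensional helicity space. If $\rho^\pi$ is invertible, the two vectors $\Phi^\pi_\zeta$ span this space and (4.3) is an equality. The constant $K_2$ is therefore optimal, and in such valence models the TDAs and $\rho^\pi$ determine the diquark density matrix.

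**Probabilistic interpretation.** For $\ell=3$ we have $\rho^\pi=1$. Equation (3.6) then shows that

$$
\frac\pi{24}(1+\xi)^4(1-\xi)\,\|\widetilde{\mathcal M}(x,\xi,\mathbf b)\|^2
\tag{4.4}
$$

is a probability density. It is the part of the three-quark density $\bar\rho^N(X,\mathbf b/(1+\xi))$ for which the rest of the proton is exactly one $\pi^0$, located at the distance $|\mathbf b|/(1-\xi)$ from the three quarks.

Different mesons are orthogonal, so the sum of (4.4) over mesons and their polarizations is at most $\bar\rho^N$. The sum over a complete set of final states equals $\bar\rho^N$. This gives a normalized meaning to the picture of a small core surrounded by a meson cloud [11].

**Bounds by ordinary parton distributions.** Let $F(X_1,\dots,X_\ell)$ be the unpolarized $\ell$-parton distribution, summed over colors and integrated over all transverse positions. For $\ell=1$ it is the usual parton distribution, and for $\ell=2$ it is the integrated DPD.

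Let $\Psi(X_j,\mathbf k_j)$ be the wave function with $\ell$ partons singled out, regarded as a vector in the remaining variables. It is normalized so that $F=\int\prod_j\frac{d^2\mathbf k_j}{(2\pi)^2}\|\Psi\|^2$. Placing the partons at one point means integrating $\Psi$ over their momenta at fixed $\mathbf k=\sum_j\mathbf k_j$. The color projection can only reduce the norm, so Parseval's identity gives

$$
\int d^2\mathbf r\,\bar\rho(X,\mathbf r)\le\int\frac{d^2\mathbf k}{(2\pi)^2}\Big\|\int\prod_{j<\ell}\frac{d^2\mathbf k_j}{(2\pi)^2}\Psi\Big\|^2
\le\Big(\frac{\mu_0^2}{4\pi}\Big)^{\ell-1}F(X).
\tag{4.5}
$$

The last step is the Cauchy–Schwarz inequality on the discs $|\mathbf k_j|\le\mu_0$. It also shows that the densities used above are finite almost everywhere.

For $\ell=1,2$ we use $\|\mathcal M(\mathbf D)\|\le\int d^2\mathbf b\,\|\widetilde{\mathcal M}(\mathbf b)\|$, insert (4.2), and apply the Cauchy–Schwarz inequality in $\mathbf b$. This gives

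$$
\|\mathcal M(\mathbf D)\|^2\le K_\ell(1-\xi^2)^2\int d^2\mathbf r\,\bar\rho^N\int d^2\mathbf r\,\bar\rho^\pi .
$$

For $\ell=3$ we integrate (4.2) over $\mathbf b$ and use Parseval's identity. Together with (4.5) we find

$$
\begin{aligned}
\sup_{\mathbf D}\|\mathcal M\|^2&\le\frac{2\mu_0^2}{\pi^2(1+\xi)}\,F^p_{uu}(X_1,X_2)\;\bar d^{\,\pi}(Y_3),&&x_1,x_2>0>x_3,\\
\sup_{\mathbf D}\|\mathcal M\|^2&\le\frac{2\mu_0^2}{\pi^2(1-\xi)}\,d^{\,p}(X_3)\,F^\pi_{\bar u\bar u}(Y_1,Y_2),&&x_3>0>x_1,x_2,\\
\int\frac{d^2\mathbf D}{(2\pi)^2}\|\mathcal M\|^2&\le\frac{3\mu_0^4}{2\pi^3(1+\xi)^2(1-\xi)}\,F^p_{uud}(X_1,X_2,X_3),&&x_1,x_2,x_3>0 .
\end{aligned}
\tag{4.6}
$$

The other four regions follow by relabelling flavors.

As an illustration, restore the factor $if_N/(f_\pi M_N)$ and take $f_N=5\times10^{-3}\,\mathrm{GeV}^2$, $f_\pi=93$ MeV [13] and $\mu_0=1$ GeV. At $\mathbf D=0$ the first line of (4.6) then reads

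$$
\big(|V_\parallel|^2+|A_\parallel|^2+2|T_\parallel|^2\big)^{1/2}\le\frac{\mu_0f_\pi}{\pi f_N}\big(F^p_{uu}\,\bar d^{\,\pi}\big)^{1/2},\qquad\frac{\mu_0f_\pi}{\pi f_N}\approx5.9 .
$$

The multiparton distributions can now be eliminated. Once a $u$ quark with fraction $X_1$ has been singled out, the other partons of each Fock component carry the total fraction $1-X_1$. This is the momentum sum rule of DPDs [18], and it implies

$$
\int dX_2\,X_2F_{uu}\le(1-X_1)\,u(X_1),\qquad
\int dX_2\,dX_3\,X_2X_3F_{uud}\le\tfrac14(1-X_1)^2\,u(X_1).
$$

The factor $\frac14$ arises because the remaining $u$ quarks and the $d$ quarks share at most $1-X_1$. The same argument applies to the pion. Integrating the three lines of (4.6) over their respective regions, we obtain

$$
\int dX_2\,X_2\,\frac{\sup_{\mathbf D}\|\mathcal M\|^2}{\bar d^{\,\pi}(Y_3)}\le\frac{2\mu_0^2}{\pi^2(1+\xi)}\,(1-X_1)\,u^p(X_1),
\tag{4.7}
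$$

$$
\int dY_2\,Y_2\,\frac{\sup_{\mathbf D}\|\mathcal M\|^2}{d^{\,p}(X_3)}\le\frac{2\mu_0^2}{\pi^2(1-\xi)}\,(1-Y_1)\,\bar u^\pi(Y_1),
\tag{4.8}
$$

$$
\int dX_2\,dX_3\,X_2X_3\,(1+\xi)^2(1-\xi)\int\frac{d^2\mathbf D}{(2\pi)^2}\|\mathcal M\|^2\le\frac{3\mu_0^4}{8\pi^3}\,(1-X_1)^2\,u^p(X_1).
\tag{4.9}
$$

In (4.7) and (4.8) the skewness is fixed. In (4.9) it is determined by $X_1+X_2+X_3=2\xi/(1+\xi)$. Apart from $\mu_0$, the only inputs are the twist-two distributions of the proton and the pion.

## 5. Scale dependence of the bounds

The one-loop kernels of the three-quark operator are given in Eqs. (2.23)–(2.27) of Ref. [19]. They do not mix helicity amplitudes and do not involve $\mathbf D$, so they act at fixed $\mathbf b$. Set $t=\beta_0^{-1}\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]$, with $\beta_0=11-\frac23n_f$.

The kernels replace the light-cone positions $(\lambda_i,\lambda_j)$ by $(\bar\alpha\lambda_i+\alpha\lambda_j,\ \bar\beta\lambda_j+\beta\lambda_i)$, where $\bar\alpha=1-\alpha$. On momentum fractions this is the map

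$$
S^{\alpha\beta}_{ij}:\ (x_i,x_j)\mapsto(\bar\alpha x_i+\beta x_j,\ \bar\beta x_j+\alpha x_i).
$$

Let $dx$ denote the measure on the plane $\sum_jx_j=2\xi$. For a smooth test function $f$, the evolution equation reads

$$
\frac d{dt}\int dx\,f\,\widetilde{\mathcal M}=\int dx\,(\mathcal Lf-\gamma f)\,\widetilde{\mathcal M},
\tag{5.1}
$$

$$
\mathcal Lf=\frac43\sum_{i\ne j}\int_0^1d\alpha\,\frac{\bar\alpha}\alpha\big[f(S^{\alpha0}_{ij}x)-f(x)\big]
+\frac43\sum_{\substack{i<j\\h_i\ne h_j}}\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\,\big[f(S^{\alpha\beta}_{ij}x)-f(x)\big].
\tag{5.2}
$$

Here $\gamma=2$ if $h_1=h_2=h_3$, and $\gamma=\frac23$ otherwise. These are the anomalous dimensions of the local operators. We assume that the input $\widetilde{\mathcal M}$ is integrable in $x$.

**The inequality (4.1) is not preserved by evolution.** For GPDs, the bounds stay valid when both sides are evolved at LO [8]. The analogous statement here would treat the pair density as the matrix element of a normal-ordered four-quark light-ray operator, evolved with its one-loop equation. We show that this statement is false.

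At $\mu_0$ take a three-quark proton and a quark-antiquark pion, and fix $\mathbf b\ne0$. Each term of a normal-ordered operator with four good quark or gluon fields on the light ray contains at least two annihilators or at least two creators. Two annihilators at the transverse origin give a nonzero result on a two-parton state only if $\mathbf R=0$, and the same holds for two creators acting to the left. All these matrix elements therefore vanish in the pion at $\mathbf b\ne0$.

Such quasipartonic operators are closed under one-loop renormalization [20], so their matrix elements vanish at all scales. The evolved form of (4.1) would then force $\widetilde{\mathcal M}=0$ in the region $x_1,x_2<0$ for all $t$.

Now consider $\widetilde{\mathcal M}^\uparrow_{\uparrow\uparrow\downarrow}$. It is symmetric in $x_1,x_2$, and at $t=0$ it is supported in the regions with $\ell=2$. Choose non-negative S-wave functions that vanish near the end points. For $x_1x_2<0$, Eq. (3.6) expresses the amplitude as a constant phase times the product of their Fourier transforms at the distance $|\mathbf b|/s$. Because of the cutoff, both transforms are non-negative for small $\mathbf b\ne0$. We remove the phase and choose the supports so that the product is positive somewhere with $x_1+x_2<0$.

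Take $f\ge0$ supported inside $\{x_1<0,\,x_2<0\}$. At $t=0$ only the terms $f(Sx)$ contribute to (5.1). A configuration with one negative fraction can reach the support of $f$ only through a map acting on the pair $(1,2)$, and only if $x_1x_2<0$. All contributions are thus non-negative.

For $0<x_1<-x_2$, the map $S^{\alpha0}_{21}$ makes both fractions negative whenever $x_1/|x_2|<\alpha<1$. Hence (5.1) is strictly positive for a suitable $f$, and the evolved inequality is violated for arbitrarily small $t>0$.

This does not contradict Sec. 4. A state with a higher cutoff contains the perturbative component $\bar q\to\bar q\,\bar q\,q$. By power counting it adds a term of order $\alpha_s^2\mu^2$ to the pair density, and logarithmic evolution omits this term. A different loss of positivity under evolution is known for DPDs in color space [21].

**Bounds at all higher scales.** A valid bound follows from the signs in (5.2). As in the familiar probabilistic reading of DGLAP evolution, $\mathcal L$ generates a jump process, and here this holds across all seven regions. Define the total antiquark momentum

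$$
\nu(x)=\sum_j\max(-x_j,0).
$$

Each map $S$ is a matrix with non-negative entries and unit column sums. It preserves $\sum_jx_j$ and does not increase $\sum_j|x_j|$, so $\nu(Sx)\le\nu(x)$.

First restrict the first integral in (5.2) to $\alpha>\epsilon$. Then $\mathcal L_\epsilon=\Gamma_\epsilon(Q_\epsilon-1)$, where $\Gamma_\epsilon$ is a finite constant and $Q_\epsilon$ averages $f(Sx)$ over a probability distribution of maps $S$. It follows that

$$
e^{t\mathcal L_\epsilon}f(x)=e^{-t\Gamma_\epsilon}\sum_{k\ge0}\frac{(t\Gamma_\epsilon)^k}{k!}\,Q_\epsilon^kf(x)=\int P^\epsilon_t(x,dy)\,f(y),
$$

where $P_t^\epsilon(x,\cdot)$ is a probability measure on the compact set $\{\nu(y)\le\nu(x)\}$.

Polynomials of bounded degree form a finite-dimensional invariant space, on which $\mathcal L_\epsilon\to\mathcal L$ as $\epsilon\to0$. All moments of $P^\epsilon_t(x,\cdot)$ therefore converge. By compactness, these measures converge weakly to a probability measure $P_t(x,\cdot)$ on the same set.

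The moments of a solution of (5.1) obey finite linear systems, and they determine a compactly supported solution uniquely. The solution is therefore $\widetilde{\mathcal M}(t)=\mathsf U_t\,\widetilde{\mathcal M}(0)$, with

$$
(\mathsf U_tG)(dy)=e^{-\gamma t}\int dx\,G(x)\,P_t(x,dy).
$$

Since $P_t\ge0$, Eq. (4.2) implies for each helicity amplitude

$$
\boxed{\;|\widetilde{\mathcal M}(x,\xi,\mathbf b;\mu)|\le(\mathsf U_t\,\mathcal B)(x,\xi,\mathbf b),\qquad\mu\ge\mu_0\;}
\tag{5.3}
$$

as an inequality between measures in $x$. In other words, the bound $\mathcal B$ built from the densities at $\mu_0$ must be evolved with the TDA kernel.

An explicit consequence requires no solution of the evolution equation. The measure $P_t(x,\cdot)$ gives no weight to $\{\nu\ge\nu_0\}$ when $\nu(x)<\nu_0$. Hence, for every $\nu_0\ge0$ and every $\mathbf b$,

$$
\int_{\nu\ge\nu_0}dx\,|\widetilde{\mathcal M}(x,\xi,\mathbf b;\mu)|
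\le\left[\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)}\right]^{\gamma/\beta_0}\int_{\nu\ge\nu_0}dx\,\mathcal B(x,\xi,\mathbf b).
\tag{5.4}
$$

For $\nu_0>0$ only the DGLAP-like regions enter. At all higher scales, the transverse profile of a TDA thus stays below a fixed profile, namely the $x$-integrated geometric mean of the nucleon and pion densities at $\mu_0$. The same proof applies at fixed $\mathbf D$, and for $\nu_0>0$ one may then take for $\mathcal B$ the square roots of the DGLAP-like bounds in (4.6).

## 6. Conclusions

We have expressed all leading-twist $\pi N$ TDAs, without integration over a momentum fraction, as scalar products of spectator states at fixed impact parameter. This turns the picture of Ref. [4] into quantitative constraints. The TDAs are bounded by parton densities of the two hadrons in every region, the bound is saturated by valence models when two quarks leave the nucleon, and in the ERBL-like region the squared TDA is a probability density. The evolved densities do not in general bound the evolved TDAs, but (5.3) and (5.4) hold at all higher scales at LO.

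The results of Secs. 3 and 4 rest on the light-front Fock representation without zero modes, as do the corresponding results for GPDs. The constants in (4.5)–(4.9) refer to the stated cutoff, and we do not claim that they, or $K_1$, are optimal. We also make no claim about minimally subtracted TDAs beyond LO, where even the positivity of ordinary parton densities can fail [22].
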